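# Mesoscale approximation without diluteness: sharp multipole estimates for clouds of arbitrary Neumann voids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya, Movchan and Nieves approximated the solution of the mixed problem for the Laplacian in a domain with many voids by a sum of dipole fields. They proved an energy estimate when the ratio $\theta$ of void size to spacing is sufficiently small. We prove error estimates for every multipole order, every $\theta<1$, and voids with no regularity. The estimates hold in the energy norm and in the maximum norm, uniformly in the number of voids. The leading exponents and the stability constant are optimal.

## 1. Previous results

Let $\Omega\subset\mathbb R^3$ contain $N$ voids $F_j\ni x_j$ of diameter at most $\varepsilon$, with $|x_i-x_j|\ge 2d$ for $i\neq j$. The voids lie in an open set $\omega$ of diameter one, at distance at least $2d$ from $\partial\omega$. The set $\omega$ is at a positive distance from $\partial\Omega\cup\operatorname{supp}f$. Let $u$ solve
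$$-\Delta u=f\ \text{ in }\Omega_N=\Omega\setminus\textstyle\bigcup_j F_j,\qquad u=\phi\ \text{ on }\partial\Omega,\qquad \partial_nu=0\ \text{ on each }\partial F_j,\tag{1.1}$$
and let $v$ solve the same problem without voids. Maz'ya, Movchan and Nieves [1, Theorems 1 and 3] write
$$u=v+\sum_j C^{(j)}\cdot\{\mathcal D^{(j)}-Q^{(j)}\nabla_yH(\cdot,x_j)\}+R_N,\tag{1.2}$$
$$\nabla v(x_j)+C^{(j)}+\sum_{i\ne j}(\nabla_x\otimes\nabla_y)G(x_j,x_i)\,Q^{(i)}C^{(i)}=0.\tag{1.3}$$
Here $\mathcal D^{(j)}$ and $Q^{(j)}$ are the dipole fields and the polarization matrix of $F_j$, and $G=(4\pi|x-y|)^{-1}-H$ is Green's function. Their theorem is
$$\|\nabla R_N\|^2_{L^2(\Omega_N)}\le C\,(\varepsilon^{11}d^{-11}+\varepsilon^5d^{-3})\,\|\nabla v\|^2_{L^2(\Omega)}.\tag{1.4}$$
It assumes that $\varepsilon/d$ is sufficiently small, that the rescaled voids are uniformly Lipschitz, and that all eigenvalues of $-Q^{(j)}$ are comparable to $\varepsilon^3$.

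To my knowledge, (1.4) is still the best estimate for a finite algebraic approximation of (1.1) with general shapes. The closest later results are the following.

- The method was extended to elasticity [2]. Nieves [3] proved (1.4) for transmission problems, again for sufficiently small $\varepsilon/d$. Bouzekri and Sini [4] proved dipole approximations for Maxwell's equations, with errors controlled by a dilution parameter.
- Höfer [5] studied the untruncated method of reflections for rigid spheres in Stokes flow and its Poisson analogue. A relaxed iteration converges exponentially in energy if fixed dilates of the spheres are disjoint. His results for the unrelaxed iteration, including the maximum-norm estimates, require a sufficiently small ratio of radius to spacing.
- Hassan and Stamm [6] proved $N$-independent Galerkin error bounds for dielectric spheres. They assume that radii and dielectric constants are bounded above and below, which excludes voids.
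- Convergence of the multipole method for wave scattering is known for discs [7] and spheres [8]. Zhang and Lai [8] mention a global truncation analysis for general shapes as a further direction.

## 2. Setting and new results

### The problem

Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be any nonempty open set. Let $\dot H^1_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the Dirichlet norm, with its elements extended by zero. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^n;\mathbb R^n)$, and $\|\cdot\|_E$ is the $L^2(E)$ norm. Our basic hypothesis is:

**(G)** The open balls $B_j=B(x_j,r_j)\subset\Omega$, $1\le j\le N$, are disjoint, and $0<\theta<1$. Each $F_j\subset\overline B(x_j,\theta r_j)$ is compact with connected complement. The function $v$ is harmonic in each $B_j$, and $\nabla v\in L^2(\Omega)$.

Cracks, fractal voids and arbitrary ratios $r_i/r_j$ are allowed. The connectedness assumption only excludes sealed cavities. For some statements we also use the geometry of [1]:

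**(U)** All $r_j$ equal $d$. For some $\delta\ge d$, each $B(x_j,\delta)$ lies in $\Omega$ and $v$ is harmonic there. We then put $\varepsilon=\theta d$.

Let $F=\bigcup F_j$ and $\Omega_N=\Omega\setminus F$. Fix $\chi\in C_c^\infty(\bigcup B_j)$ equal to $1$ near each $\overline B(x_j,\theta r_j)$, and set
$$V=\{\varphi\in H^1_{\rm loc}(\Omega_N):\ \nabla\varphi\in L^2(\Omega_N),\ (1-\chi)\varphi\in\dot H^1_0(\Omega)\}.$$
This is a Hilbert space with norm $\|\nabla\varphi\|_{\Omega_N}$. Indeed, extension into the balls $\overline B(x_j,\theta r_j)$ and Sobolev's inequality control $\varphi$ outside these balls. Connectedness then controls $\varphi$ on compact subsets of $\Omega_N$.

The perforated solution is $u=v+w$, where $w\in V$ is the unique solution of
$$\int_{\Omega_N}\nabla w\cdot\nabla\varphi=-\int_{\Omega_N}\nabla v\cdot\nabla(\chi\varphi)\qquad(\varphi\in V).\tag{2.1}$$
Splitting $\varphi=\chi\varphi+(1-\chi)\varphi$ gives an equivalent description: $w\in V$ is harmonic in $\Omega_N$, and $u$ is *insulated* at each $F_j$. Insulated means that $\int_{B_j\setminus F_j}\nabla u\cdot\nabla\varphi=0$ for every finite-energy $\varphi\in H^1_{\rm loc}(B_j\setminus F_j)$ vanishing near $\partial B_j$. In the setting of [1], $u$ is the variational solution of (1.1).

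### The approximation

Let $X_j$ be the space of square-integrable gradients of harmonic functions in $B_j$, extended by zero. Let $X=\bigoplus X_j$, and write $p_j$ for the components of $p\in X$.

A field in $X_j$ has *degree* $\ell\ge1$ if it is the gradient of a homogeneous harmonic polynomial of degree $\ell$ in $x-x_j$. Different degrees are orthogonal and together span $X_j$. A function of $\ell$ denotes the corresponding diagonal operator. Let $\Pi=\Pi_m$ be the projection onto degrees at most $m$, with $\Pi_0=0$, and let $\Pi^\perp=I-\Pi$.

We use the following operators.

- $Up\in\dot H^1_0(\Omega)$ solves $\Delta Up=\operatorname{div}p$ in $\Omega$, and $U_0$ is the same operator for $\mathbb R^n$. Thus $\Gamma=\nabla U$ and $\Gamma_0=\nabla U_0$ are orthogonal projections, and $\Gamma\le\Gamma_0$.
- For $g\in X_j$, $W_jg$ is the solution $w$ of (2.1) for the single void $F_j$ in $\mathbb R^n$, with $\nabla v=g$ in $B_j$.
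- $T_jg\in X_j$ is defined by $U_0T_jg=W_jg$ outside $B_j$, and $T=\bigoplus T_j$. Lemma 3.1 shows that $T$ is well defined, self-adjoint and nonnegative.
- $S:X\to X$ is given by $(Sp)_j=(\Gamma p-\Gamma_0p_j)|_{B_j}$.

For $c\in X$ put
$$\mathcal Wc=\sum_jW_jc_j+(U-U_0)Tc .$$
Let $e_0\in X$ be the restriction of $\nabla v$ to the balls. The approximation of order $m\geq 1$ is
$$u_m=v+\mathcal Wc,\qquad\text{where}\qquad c=\Pi e_0+\Pi S\Pi Tc.\tag{2.2}$$
This is a finite linear system, with $m(m+2)$ unknowns per void when $n=3$. It is the static form of the classical multipole, or T-matrix, scheme of Rayleigh and Waterman (see for instance [9]). For $m=1$ and $\Omega=\mathbb R^3$ it is exactly (1.2)–(1.3), as explained in Section 5.

### Results

**Theorem A (energy norm).** *Assume (G).*

*(a) For every $m\ge1$ the system (2.2) has a unique solution, and*
$$\|\nabla(u-u_m)\|_{\Omega_N}\le\Big(\frac2{1-\theta^n}\Big)^{1/2}\theta^{m+n/2}\Big(\|\Pi^\perp e_0\|+\frac{2\theta^n}{1-\theta^n}\|e_0\|\Big).\tag{2.3}$$
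*If (U) also holds, then, with $C_n$ depending only on $n$,*
$$\|\nabla(u-u_m)\|_{\Omega_N}^2\le\frac{C_n}{(1-\theta^n)^3}\Big(\theta^{2m+3n}+\theta^n(\varepsilon/\delta)^{2m}\Big)\|\nabla v\|_\Omega^2.\tag{2.4}$$

*(b) The operator $K=T^{1/2}ST^{1/2}$ satisfies $\|K\|\le\theta^n$. For every $c\in X$, with residual $\rho=e_0+STc-c$,*
$$\|\nabla(u-v-\mathcal Wc)\|^2_{\Omega_N}+\|\rho\|_F^2=\big\langle(I-K)^{-1}T^{1/2}\rho,\,T^{1/2}\rho\big\rangle.\tag{2.5}$$

A reflection step $c\mapsto e_0+STc$ replaces $T^{1/2}\rho$ by $KT^{1/2}\rho$. So (b) also shows that the unrelaxed method of reflections converges at rate $\theta^n$ for every $\theta<1$.

**Theorem B (maximum norm).** *Let $0<\theta_0<1$. There are $C$ and $\alpha\in(0,1)$, depending only on $n$ and $\theta_0$, such that under (G) and (U), for $\theta\le\theta_0$ and all $m\ge1$,*
$$\sup_{\Omega_N}|u-u_m|\le C\,m^{n/2-1}\big(\theta^n+\theta(d/\delta)^\alpha\big)\big(\theta^{m+n}+(\varepsilon/\delta)^m\big)\,\delta^{1-n/2}\|\nabla v\|_\Omega .$$

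**Corollary C (the original formula).** *In the geometry of Section 1, let the voids be arbitrary compact sets with connected complements. The system (1.3) is uniquely solvable whenever $\varepsilon<d$. If $\theta=\varepsilon/d\le\theta_0<1$, then (1.4) holds, and*
$$\sup_{\Omega_N}|R_N|\le C(\theta^3+\theta d^\alpha)(\theta^4+\varepsilon)\|\nabla v\|_\Omega .$$
*The constants depend only on $\theta_0$ and on a lower bound $\delta_0>0$ for $\operatorname{dist}(\omega,\partial\Omega\cup\operatorname{supp}f)$.*

**Theorem D (sharpness).** *Fix $n$ and $m$.*

*(a) For all $\Omega$ and $\theta$, the largest eigenvalue of $\Pi S\Pi T$ has supremum $\theta^n$ over configurations satisfying (G). The same is true of $\|K\|$.*

*Now let $\Omega=\mathbb R^n$ and $\delta=1$. There is $c_*>0$ such that, for all $\theta,d\in(0,c_*)$, each of the following bounds holds for some spherical voids and some nonconstant $v$ satisfying (G) and (U):*

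*(b)* $\displaystyle\inf_{c\in\Pi X}\|\nabla(u-v-\mathcal Wc)\|^2_{\Omega_N}\ge c_*(\theta^{2m+3n}+\theta^n\varepsilon^{2m})\|\nabla v\|^2$;

*(c)* $\displaystyle\sup_{\Omega_N}|u-u_m|\ge c_*\theta^{m+2n}\|\nabla v\|$.

### Comparison with (1.4)

For $n=3$ and $\delta=1$, estimate (2.4) replaces the rate in (1.4) by
$$(\varepsilon/d)^{2m+9}+\varepsilon^{2m+3}d^{-3},$$
with a constant independent of $m$ and $N$. The bound (1.4) does not tend to zero at fixed $\varepsilon/d$. The new bound tends to zero exponentially in $m$ at every fixed $\varepsilon/d<1$. By Theorem D(b), no choice of dipole coefficients improves the rate (1.4), so higher multipoles are necessary.

The smallness, Lipschitz and eigenvalue hypotheses are all removed. Estimate (2.3) also needs no comparability of the radii and no macroscopic distance to $\partial\Omega$.

Theorem B gives pointwise control without diluteness. When $(d/\delta)^\alpha\le\theta^n$ its rate is $\theta^{m+2n}$, which is optimal by Theorem D(c). For dipoles in $\mathbb R^3$ this rate is $(\varepsilon/d)^7$.

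I do not claim that the term containing $d^\alpha$ is optimal. Overlapping enclosing balls, and the other equations in [2–8], are not treated.

**Borrowed ideas.** Spreading dipoles over balls appears already in [1]. The bound $0\le\Gamma\le I$ is standard in the theory of composites [10], and orthogonal projections are standard for the method of reflections [5]. Lemma 4.1 combines the compactness method of Avellaneda and Lin [11], the div–curl argument of Murat and Tartar, and the quasiharmonic fields of Iwaniec and Sbordone [12].

## 3. Proof of Theorem A

Homogeneity and orthogonality give
$$\|g\|_{B(x_j,tr_j)}=\|t^{\ell+n/2-1}g\|\qquad(g\in X_j,\ 0<t\le1).\tag{3.1}$$
If $p=\nabla Y\in X_j$ with $Y$ homogeneous of degree $\ell$, then
$$U_0p=\frac{\ell}{2\ell+n-2}\,Y\,\min\big\{1,(r_j/|x-x_j|)^{2\ell+n-2}\big\}.\tag{3.2}$$
Indeed, the right side is continuous and harmonic off $\partial B_j$, and its gradient minus $p$ has continuous normal component. Put
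$$D=\frac{\ell}{2\ell+n-2},\qquad A=I-D,\qquad\text{so that}\quad 0\le D\le\tfrac12\le A\le\tfrac{n-1}n .$$
Then $\Gamma_0p=Dp$ in $B_j$ for every $p\in X_j$.

**Lemma 3.1.** *For $g\in X_j$, let $\mathcal J_jg$ equal $\nabla W_jg$ off $F_j$ and $-g$ on $F_j$. The operator $T_j$ is well defined, and:*

*(a) $\langle T_jg,g'\rangle=\langle\mathcal J_jg,\mathcal J_jg'\rangle$ for $g,g'\in X_j$.*

*(b) $0\le T_j\le\theta^{2\ell+n-2}A^{-1}$, with equality on the right if $F_j=\overline B(x_j,\theta r_j)$.*

*(c) The field $Z_jg=\mathcal J_jg+(I-\Gamma_0)T_jg$ vanishes outside $B_j$ and is orthogonal to every $L^2$ field that is a gradient in $B_j$. Moreover,*
$$\|Z_jg\|^2=\langle T_jg,g\rangle-\langle AT_jg,T_jg\rangle.$$

*Proof.* Drop the index $j$, and let $V$ be the space for the single void $F$ in $\mathbb R^n$. Let $\mathcal M_F\subset L^2$ consist of the fields that agree off $F$ with $\nabla\varphi$ for some $\varphi\in V$; they are arbitrary on $F$. This subspace is closed, contains $\nabla\dot H^1_0(\mathbb R^n)$, and increases with $F$. Let $\mathcal P_F$ be the orthogonal projection onto it.

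The field $\hat g=(I-\Gamma_0)A^{-1}g$ is divergence-free and equals $g$ in $B$. For $\varphi\in V$ we have $(1-\chi)\varphi\in\dot H_0^1(\mathbb R^n)$, so
$$\int_{F^c}\hat g\cdot\nabla\varphi=\int_{F^c}g\cdot\nabla(\chi\varphi).$$
By (2.1), the field $\mathcal Jg+\hat g$, which vanishes on $F$, is therefore orthogonal to $\mathcal M_F$. Hence
$$\mathcal Jg=-\mathcal P_F\hat g.$$

In particular $\mathcal Jg$ is divergence-free. So $Wg$ has zero flux through $\partial B$, and its exterior spherical-harmonic expansion has no monopole term. Since $Wg$ is smooth near $\partial B$, (3.2) gives a unique $Tg\in X_j$ with $U_0Tg=Wg$ outside $B$.

The field $Zg$ is divergence-free in $\mathbb R^n$ and vanishes outside $B$. Every function in $H^1(B)$ extends to $H^1(\mathbb R^n)$, so the orthogonality in (c) follows. Applying it to $\hat g'$ gives
$$\langle\mathcal Jg,\mathcal Jg'\rangle=-\langle\mathcal Jg,\hat g'\rangle=\langle(I-\Gamma_0)Tg,\hat g'\rangle=\langle Tg,g'\rangle,$$
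which is (a). Applying it to $(I-\Gamma_0)Tg$, whose squared norm is $\langle ATg,Tg\rangle$, gives the identity in (c).

Finally, $\langle Tg,g\rangle=\|\mathcal P_F\hat g\|^2$ increases with $F$. If $F=\overline B(x_j,\theta r_j)$ and $g=\nabla Y$ has degree $\ell$, then
$$Wg=\frac\ell{\ell+n-2}\,Y\,(\theta r_j/|x-x_j|)^{2\ell+n-2}.$$
Comparison with (3.2) gives $T=\theta^{2\ell+n-2}A^{-1}$ in this case. This proves (b). ∎

**Stability.** We have $\langle Sp,p'\rangle=\langle\Gamma p,p'\rangle-\langle Dp,p'\rangle$. Thus $S$ is self-adjoint and $-A\le-D\le S\le A$. Put
$$\tilde S=A^{-1/2}SA^{-1/2},\qquad \Theta=T^{1/2}A^{1/2}.$$
Lemma 3.1(b) says that $\Theta^*\Theta\le\theta^{2\ell+n-2}$. Hence, for all $i\ge0$,
$$\|\tilde S\|\le1,\qquad\|\Theta\Pi_i^\perp\|\le\theta^{i+n/2},\qquad\|\Pi_i^\perp T\|\le2\theta^{i+n}.\tag{3.3}$$
In particular $K=\Theta\tilde S\Theta^*$ has norm at most $\theta^n$.

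For $g\in X$ write $\tilde g=A^{-1/2}g$, so that $\|\tilde g\|\le\sqrt2\|g\|$. The system (2.2) becomes
$$\tilde c=\Pi\tilde e_0+\Pi\tilde S\Pi\Theta^*\Theta\tilde c.$$
The operator on the right has norm at most $\theta^n$. So there is a unique solution, and
$$\|\tilde c\|\le(1-\theta^n)^{-1}\|\tilde e_0\|.\tag{3.4}$$
In the same way there is a unique $e\in X$ with $e=e_0+STe$.

**Exact representation.** For any $c\in X$, the function $\mathcal Wc$ is harmonic in $\Omega_N$, and
$$\mathcal Wc=UTc+\sum_j(W_jc_j-U_0T_jc_j).$$
The $j$-th summand vanishes outside $B_j$, so $\mathcal Wc\in V$. In $B_j\setminus F_j$ we have $v+\mathcal Wc=h_j+W_jc_j$, where $h_j$ is harmonic in $B_j$ and $\nabla h_j=(e_0+STc)_j$. For $c=e$ we get $\nabla h_j=e_j$, so this function is insulated at $F_j$. Therefore $u=v+\mathcal We$.

**The error identity.** Given $c\in X$, put $b=e-c$ and $p=Tb$. Then
$$u-v-\mathcal Wc=\mathcal Wb,\qquad\rho=(I-ST)b,\qquad T^{1/2}\rho=(I-K)T^{1/2}b.\tag{3.5}$$
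Consider the field $\Psi=\sum_jZ_jb_j-(I-\Gamma)p$. It equals $\Gamma p$ outside the balls and $\mathcal J_jb_j+(Sp)_j$ in $B_j$. Thus $\Psi=\nabla\mathcal Wb$ in $\Omega_N$, $\Psi=-\rho$ on $F$, and $\Psi=0$ outside $\Omega$.

By Lemma 3.1(c), the $N+1$ terms of $\Psi$ are mutually orthogonal. Hence
$$\|\Psi\|^2=\langle Tb,b\rangle-\langle Ap,p\rangle+\langle(I-\Gamma)p,p\rangle=\langle Tb,b\rangle-\langle Sp,p\rangle=\langle(I-K)T^{1/2}b,T^{1/2}b\rangle.$$
Together with (3.5), this is (2.5).

**Truncation.** For the solution of (2.2),
$$\rho=\Pi^\perp e_0+\Pi^\perp S\Pi Tc+S\Pi^\perp Tc.\tag{3.6}$$
Consequently
$$T^{1/2}\rho=\Theta\Pi^\perp\tilde e_0+\Theta\Pi^\perp\tilde S\Pi\Theta^*\Theta\tilde c+\Theta\tilde S(\Theta\Pi^\perp)^*\Theta\tilde c.$$
By (3.3),
$$\|T^{1/2}\rho\|\le\theta^{m+n/2}\big(\|\Pi^\perp\tilde e_0\|+2\theta^n\|\tilde c\|\big).$$
Now (3.4), (2.5) and $\|(I-K)^{-1}\|\le(1-\theta^n)^{-1}$ give (2.3).

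Assume (U). By volume comparison, a ball of radius $r\ge d$ contains at most $(2r/d)^n$ centres. Let $h$ be harmonic in every $B(x_j,\delta)$, and let $g\in X$ be the restriction of $\nabla h$. Apply (3.1) in $B(x_j,\delta)$, and then sum using the bound on the number of centres. For $i\ge0$ this gives
$$\|\Pi_i^\perp g_j\|^2\le(d/\delta)^{2i+n}\|\nabla h\|^2_{B(x_j,\delta)},\qquad\|\Pi_i^\perp g\|\le2^{n/2}(d/\delta)^i\|\nabla h\|_\Omega.\tag{3.7}$$
With $h=v$ and $i=m$, this turns (2.3) into (2.4). ∎

## 4. Proof of Theorem B

No maximum principle is available for the truncated system. We show instead that it inherits De Giorgi's regularity on scales larger than $d$.

### 4.1. Decay of energy on large scales

Write $B(r)$ for balls with a fixed centre. We use the following form of the De Giorgi–Nash–Moser theorem. It follows from [13, Theorem 8.24] and the Caccioppoli and Poincaré inequalities.

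*For $0<k<1$ there are $C_0$ and $\alpha\in(0,\frac12)$, depending only on $n$ and $k$, with the following property. Suppose that $a$ is a measurable matrix field with $|a-I|\le k$ in operator norm, and that $w\in H^1(B(1))$ solves $\operatorname{div}(a\nabla w)=0$. Then*
$$\|\nabla w\|^2_{B(r)}\le C_0r^{n-2+4\alpha}\|\nabla w\|^2_{B(1)}\qquad(0<r<1).\tag{4.1}$$

Put $\mu=n-2+2\alpha$.

**Lemma 4.1.** *There are $\tau\in(0,\frac14)$ and $L\ge1$, depending only on $n$ and $k$, with the following property. Let the $B_j$ be disjoint balls of radius $d$, and let $R\ge Ld$. Let $w\in H^1(B(R))$ solve $\Delta w=\operatorname{div}p$, where $p\in L^2(B(R))$ vanishes off the balls. Suppose that numbers $g_j\geq0$ satisfy*
$$\|p\|_{B_j}\le k\|\nabla w\|_{B_j}+g_j\quad\text{whenever }B_j\subset B(R).$$
*Then*
$$\|\nabla w\|^2_{B(\tau R)}\le\tfrac12\tau^\mu\|\nabla w\|^2_{B(R)}+L\sum_{B_j\subset B(R)}g_j^2 .$$

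*Proof.* Choose $\tau<\frac14$ so small that
$$4C_0(2\tau)^{n-2+4\alpha}<\tfrac12(1-k^2)\tau^\mu.$$
Suppose the claim fails for each $L=\nu\in\mathbb N$. After rescaling and normalizing, we obtain $w_\nu,p_\nu$ on $B(1)$, where $w_\nu$ has mean zero and
$$d_\nu\le\tfrac1\nu,\qquad\|\nabla w_\nu\|_{B(1)}=1,\qquad\sum_jg_{\nu,j}^2\le\tfrac1\nu,\qquad\|\nabla w_\nu\|^2_{B(\tau)}>\tfrac12\tau^\mu.$$
The fields $J_\nu=\nabla w_\nu-p_\nu$ are divergence-free and bounded in $L^2_{\rm loc}(B(1))$. Along a subsequence, $w_\nu\to w$ weakly in $H^1$ and strongly in $L^2$, and $J_\nu\to J$ weakly in $L^2_{\rm loc}$. Also $\operatorname{div}J=0$.

Let $0\le\eta\in C_c^\infty(B(1))$. Its oscillation on each small ball is $O(d_\nu)$. Replacing $\eta$ by a constant on each ball and using the hypothesis gives
$$\int\eta|p_\nu|^2\le k^2\int\eta|\nabla w_\nu|^2+o(1).$$
Moreover,
$$\int\eta\,\nabla w_\nu\cdot J_\nu=-\int w_\nu\nabla\eta\cdot J_\nu\longrightarrow\int\eta\,\nabla w\cdot J.$$
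Since $2\nabla w_\nu\cdot J_\nu=|\nabla w_\nu|^2+|J_\nu|^2-|p_\nu|^2$, it follows that
$$\limsup_\nu\int\eta\big((1-k^2)|\nabla w_\nu|^2+|J_\nu|^2\big)\le2\int\eta\,\nabla w\cdot J.\tag{4.2}$$

By weak lower semicontinuity, and because $\eta$ is arbitrary, $(1-k^2)|\nabla w|^2+|J|^2\le2\nabla w\cdot J$ almost everywhere. Equivalently, $|J-\nabla w|\le k|\nabla w|$. Define
$$a=I+\frac{(J-\nabla w)\otimes\nabla w}{|\nabla w|^2},$$
with $a=I$ where $\nabla w=0$. Then $|a-I|\le k$ and $a\nabla w=J$, so (4.1) applies to $w$.

Now take $1_{B(\tau)}\le\eta\le1_{B(2\tau)}$ in (4.2). Since $|J|\le2|\nabla w|$,
$$\tfrac12(1-k^2)\tau^\mu\le4\|\nabla w\|^2_{B(2\tau)}\le4C_0(2\tau)^{n-2+4\alpha}.$$
This contradicts the choice of $\tau$. ∎

### 4.2. Stability in a Morrey norm

By scaling, assume $\delta=1$ and $\|\nabla v\|_\Omega=1$. Put $\kappa=\theta_0^n$ and $k=2\kappa/(1+\kappa)<1$. This fixes $\alpha$ and $\mu<n$. Constants now depend only on $n$ and $\theta_0$.

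For $g\in X$ define
$$[g]^2=\max_i\ \sup_{r\ge d}\ \min(r,1)^{-\mu}\sum_{|x_j-x_i|<r}\|g_j\|^2 .$$
Then $\|g\|\le[g]\le d^{-\mu/2}\|g\|$. An operator that acts separately on each $X_j$ has $[\cdot]$-norm at most its $L^2$ norm. From (3.7) and the bound on the number of centres,
$$[e_0]\le C,\qquad[\Pi^\perp e_0]\le Cd^m.\tag{4.3}$$

**Lemma 4.2.** *Let $T'=\bigoplus T'_j$ be self-adjoint with $0\le T'\le\kappa A^{-1}$. If $p,q\in X$ and $p=T'Sp+q$, then $[Sp]\le C[q]$.*

*Proof.* Put $p'=T'Sp$ and $w=Up$. The hypothesis gives $T'AT'\le\kappa T'$, so
$$\langle Ap'_j,p'_j\rangle\le\kappa\langle(Sp)_j,p'_j\rangle.$$
In $B_j$ we have $\nabla w-Dq=Sp+Dp'$. Since $A\ge\frac12$ and $A+D=I$,
$$\langle\nabla w-Dq,p_j'\rangle\ge\langle(\kappa^{-1}A+D)p'_j,p'_j\rangle\ge k^{-1}\|p_j'\|^2.$$
Hence
$$\|p_j\|\le k\|\nabla w\|_{B_j}+2\|q_j\|.\tag{4.4}$$
Taking $\ell^2$ norms in $j$ gives $\|\nabla w\|\le\|p\|\le k\|\nabla w\|+2\|q\|$. Thus $\|\nabla w\|\le C[q]$.

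Fix $i$ and let $\Phi(r)=\|\nabla w\|^2_{B(x_i,r)}$. Since $B(x_i,1)\subset\Omega$, Lemma 4.1 and (4.4) give
$$(\tau r)^{-\mu}\Phi(\tau r)\le\tfrac12r^{-\mu}\Phi(r)+C[q]^2\qquad(Ld\le r\le1).$$
Iterating from $r=1$ and using the monotonicity of $\Phi$, we obtain $\Phi(r)\le C\min(r,1)^\mu[q]^2$ for all $r\ge d$.

By (4.4), $\|(Sp)_j\|\le C(\|\nabla w\|_{B_j}+\|q_j\|)$. For $r\ge d$, the balls $B_j$ with $|x_j-x_i|<r$ lie in $B(x_i,2r)$. The lemma follows. ∎

Two consequences will be used:
$$[Sg]\le C[g];\qquad\text{and}\qquad c=\Pi g+\Pi S\Pi Tc\ \Longrightarrow\ [c]\le C[g].\tag{4.5}$$
The first is the case $T'=0$. For the second, take $T'=\Pi T\Pi$, $p=T'c$ and $q=T'g$, and note that $c=\Pi(g+Sp)$.

### 4.3. From the residual to a pointwise bound

Put
$$s=(1-\theta_0)/m,\qquad\Lambda=((1+s)\theta)^{\ell+n/2-1}.$$
Then $(1+s)\theta<1$ and $(1+s)^{m+n/2}\le C$. Therefore
$$T\le2\Lambda^2,\qquad\|\Lambda\|\le C\theta^{n/2},\qquad\|\Lambda\Pi^\perp\|\le C\theta^{m+n/2}.\tag{4.6}$$

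**Lemma 4.3.** *For $g\in X_j$ and $x\in\mathbb R^n\setminus F_j$,*
$$|W_jg(x)|\le C(s\varepsilon)^{1-n/2}\|\Lambda g\|\,\min\{1,(\varepsilon/|x-x_j|)^{n-1}\}.$$

*Proof.* Rescale so that $x_j=0$ and $\varepsilon=1$. Write $g=\nabla h$ with $h(0)=0$, and put $w=W_jg$. By (3.1), $\gamma:=\|\Lambda g\|=\|\nabla h\|_{B(1+s)}$. By Lemma 3.1(a) and (4.6), $\|\nabla w\|_{F_j^c}^2\le2\gamma^2$.

Sobolev's inequality bounds the $L^{2n/(n-2)}$ norms of $h$ on $B(1+s)$ and of $w$ on $\{|x|>1\}$ by $C\gamma$. The mean value property on balls of radius $s/2$ then gives
$$|h|+|w|\le M:=Cs^{1-n/2}\gamma\quad\text{on the sphere }|x|=1+s/2.$$

Inside this sphere, $|h|\le M$ by the maximum principle. For $M'>M$, test the insulation condition for $h+w$ with $(\pm(h+w)-M')_+$, extended by zero outside the sphere. This test function has zero gradient, so it vanishes by connectedness. Thus $|h+w|\le M$, and $|w|\le2M$ inside the sphere.

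Outside, take the Kelvin transform of $w$ in the sphere. It is harmonic in the ball and bounded by $M$. It vanishes at the centre because $w$ has no monopole term, so it is bounded by $CM|y|$ at the point $y$. This gives $|w(x)|\le CM|x|^{1-n}$. ∎

We also need the weak maximum principle in the following form.

**(MP)** If $q\in X$ and $|U_0q|\le M$ on $\mathbb R^n$ outside a compact subset of $\Omega$, then $|(U-U_0)q|\le M$ in $\Omega$.

Indeed, $(U_0-U)q$ is the unique minimizer of the Dirichlet integral on $U_0q+\dot H^1_0(\Omega)$. Truncation at $\pm M$ preserves this class and does not increase the integral.

**Proposition 4.4.** *For every $c\in X$, with residual $\rho$,*
$$\sup_{\Omega_N}|u-v-\mathcal Wc|\le Cm^{n/2-1}\theta^{-n/2}(\theta^n+\theta d^\alpha)\,[\Lambda\rho].$$

*Proof.* Let $b=e-c$, so that $b=\rho+STb$. Lemma 4.2 with $T'=T$, $p=Tb$ and $q=T\rho$ gives $[STb]\le C[T\rho]$. By (4.6), $[T\rho]\le C[\Lambda\rho]$. Hence
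$$\beta:=[\Lambda b]\le C[\Lambda\rho].$$

Fix $x\in\mathbb R^n\setminus F$ and estimate $\sum_j|W_jb_j(x)|$ by Lemma 4.3. We omit the common factor $Cs^{1-n/2}\le Cm^{n/2-1}$.

At most one centre satisfies $|x-x_j|<d$. It contributes at most
$$\varepsilon^{1-n/2}d^{\mu/2}\beta=\theta^{1-n/2}d^\alpha\beta.$$

Next let $r=2^id$ with $i\ge0$. At most $(4r/d)^n$ centres satisfy $r\le|x-x_j|<2r$, and they lie within $4r$ of one another. By the Cauchy–Schwarz inequality they contribute at most
$$C\varepsilon^{n/2}r^{1-n}(r/d)^{n/2}\min(r,1)^{\mu/2}\beta=C\theta^{n/2}\min(r^\alpha,r^{1-n/2})\,\beta.$$
Since $\alpha>0$ and $n\geq3$, the sum over $i$ is at most $C\theta^{n/2}\beta$.

This proves the required bound for $\sum_jW_jb_j$ on $\mathbb R^n\setminus F$. The function $U_0Tb$ is continuous, equals this sum off the balls, and is harmonic in each ball. So it obeys the same bound everywhere. By (MP), so does $(U-U_0)Tb$ in $\Omega$. The proposition follows from (3.5). ∎

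Now let $c$ solve (2.2). By (4.3) and (4.5), $[c]\le C$. Estimating the three terms of (3.6) by (3.3), (4.3), (4.5) and (4.6) gives
$$[\Lambda\rho]\le C\big(\theta^{m+n/2}d^m+\theta^{m+n/2}\theta^n+\theta^{n/2}\theta^{m+n}\big)\le C\theta^{n/2}(\varepsilon^m+\theta^{m+n}).\tag{4.7}$$
Proposition 4.4 now gives Theorem B. ∎

## 5. Proof of Corollary C

Here $n=3$ and $m=1$. Hypotheses (G) and (U) hold with $\theta=\varepsilon/d$ and $\delta=2d+\delta_0$. Rescale so that $\delta=1$ and $\|\nabla v\|_\Omega=1$. Then $d\le\frac12$.

**Identification of the formula.** The space $\Pi X$ consists of fields that are constant on each ball, and $\Pi$ evaluates a field at the centres. For a constant vector $\xi$, the definition of the dipole fields in [1] gives $W_j\xi=-\xi\cdot\mathcal D^{(j)}$. Comparing dipole terms at infinity gives $|B_j|\,\Pi T_j\xi=-Q^{(j)}\xi$. By the mean value property,
$$U(\xi1_{B_j})=|B_j|\,\xi\cdot\nabla_yG(\cdot,x_j)\ \text{ off }\overline B_j,\qquad(U-U_0)(\xi1_{B_j})=-|B_j|\,\xi\cdot\nabla_yH(\cdot,x_j).$$
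Define $(\Sigma p)_j=((\Gamma_0-\Gamma)p_j)|_{B_j}$. Then $S+\Sigma$ is $S$ with its diagonal blocks removed. With $c_j=-C^{(j)}$, equations (1.3) and (1.2) become
$$c=\Pi e_0+\Pi(S+\Sigma)\Pi Tc,\qquad R_N=(u-v-\mathcal Wc)+(U-U_0)q,\quad q=\Pi^\perp Tc.\tag{5.1}$$

**Solvability.** The quadratic form of $S+\Sigma$ is $\|\Gamma p\|^2-\sum_j\|\Gamma p_j\|^2$, so $\|S+\Sigma\|\le1$.

By Jung's theorem, a set of diameter at most $\varepsilon$ in $\mathbb R^3$ lies in a closed ball of radius $\sqrt{3/8}\,\varepsilon$. On polynomial fields, the right side of Lemma 3.1(a) depends only on $F_j$ and not on the enclosing ball. Applying Lemma 3.1(b) in a ball concentric with the Jung ball therefore gives
$$\|\Pi T\Pi\|\le\tfrac32(3/8)^{3/2}\theta^3<\tfrac12.$$
So the system in (5.1) is uniquely solvable, and $\|c\|\le2$.

**The first part of $R_N$.** The function $(U_0-U)p_j$ is harmonic in $\Omega$, and $\Gamma_0-\Gamma$ is an orthogonal projection. By (3.7),
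$$\|\Sigma p_j\|^2\le d^3\|(\Gamma_0-\Gamma)p_j\|^2=d^3\langle\Sigma p_j,p_j\rangle.$$
Thus $\|\Sigma\|\le d^3$, and $g=\Pi\Sigma\Pi Tc$ satisfies
$$[g]\le d^{-3/2}\|g\|\le C\theta^3d^{3/2}\le C\varepsilon.$$

The vector $c$ solves the system (2.2) with $e_0+g$ in place of $e_0$, so $[c]\le C$ by (4.5). Its residual $\rho=e_0+STc-c$ is the right side of (3.6) minus $g$. As in (4.7),
$$\|T^{1/2}\rho\|\le\sqrt2\,[\Lambda\rho]\le C\theta^{3/2}(\varepsilon+\theta^4).$$
By (2.5) and Proposition 4.4, $u-v-\mathcal Wc$ satisfies both asserted bounds.

**The second part of $R_N$.** By (3.3), $\|q\|\le C\theta^4$. Let $h=(U_0-U)q$. Since $q=\Pi^\perp q$, (3.7) gives
$$\|\nabla h\|^2=\langle\nabla h,q\rangle\le Cd\,\|\nabla h\|\,\|q\|.$$
Hence $\|\nabla h\|\le C\theta^3\varepsilon$.

Suppose $|x-x_j|\ge\frac34$ for all $j$. Each $q_j$ has mean zero, so Taylor expansion of the Newtonian kernel and the Cauchy–Schwarz inequality give
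$$|U_0q(x)|\le Cd^{5/2}\sum_j\frac{\|q_j\|}{|x-x_j|^3}\le Cd\,\|q\|.$$
Here we used $\sum_j|x-x_j|^{-6}\le Cd^{-3}$. By (MP), $|h|\le C\theta^3\varepsilon$ in $\Omega$. Both bounds for $h$ are dominated by the asserted ones. ∎

## 6. Proof of Theorem D

**(a)** The upper bounds were proved in Section 3. For the lower bounds take $F_j=\overline B(x_j,\theta r_j)$. Then $T$ commutes with $\Pi$, so $\Pi S\Pi T$ and $\Pi K\Pi$ have the same nonzero eigenvalues. For $p\in\Pi_1X$,
$$\langle Kp,p\rangle=\frac{n\theta^n}{n-1}\Big(\|\Gamma p\|^2-\frac1n\|p\|^2\Big).$$

Fix $0\ne\psi\in C_c^\infty(\Omega)$. By Vitali's covering theorem, we can choose finitely many small disjoint balls in $\Omega$ so that $p=\sum_j\nabla\psi(x_j)1_{B_j}$ is arbitrarily close to $\nabla\psi$ in $L^2$. Since $\Gamma\nabla\psi=\nabla\psi$, the quotient $\langle Kp,p\rangle/\|p\|^2$ comes arbitrarily close to $\theta^n$.

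**A configuration for (b) and (c).** Implicit constants now depend on $n$ and $m$, and $\theta,d$ are small. Let $\xi$ be the first coordinate vector, and let $P$ be the projection onto degree exactly $m+1$. Place the centres in pairs:
$$x_j=z-\sigma_jd\,\xi,\qquad\sigma_j=\pm1,\quad z\in\lambda d\,\mathbb Z^n,\quad|z|<1.$$
Here $\lambda=\lambda(n,m)$ is large and $d<1/\lambda$, so $Nd^n\asymp1$.

Fix $v\in C_c^\infty(\mathbb R^n)$ equal to $\xi\cdot x$ on $B(0,3)$. Then $e_0=\xi$ on every ball. By (3.2),
$$(Se_0)_j=\nabla h_j,\qquad h_j(x)=\frac{d^n}n\sum_{i\ne j}\frac{\xi\cdot(x-x_i)}{|x-x_i|^n}.$$
Consider $\partial_\xi^{m+1}h_j(x_j)$. Differentiating $t|t|^{-n}$ at $t=-2\sigma_jd$ shows that the partner of $x_j$ contributes $-\sigma_j^ma_1d^{-m}$, with $a_1=a_1(n,m)>0$. All other centres together contribute $O(\lambda^{-n-m}d^{-m})$. Fix $\lambda$ so large that
$$-\sigma_j^m\,\partial_\xi^{m+1}h_j(x_j)\ge\tfrac12a_1d^{-m}\quad\text{for all }j.\tag{6.1}$$
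By scaling,
$$\|PSe_0\|^2\gtrsim\sum_jd^{2m+n}|\partial_\xi^{m+1}h_j(x_j)|^2\gtrsim1.$$

**(b)** Take $F_j=\overline B(x_j,\varepsilon)$. Then, in $L^2$,
$$e=e_0+\tfrac n{n-1}\theta^nSe_0+O(\theta^{2n}).$$
Since $Pe_0=0$, we get $\|Pe\|\gtrsim\theta^n$.

Alternatively, let $v\in C_c^\infty$ equal a fixed nonzero homogeneous harmonic polynomial of degree $m+1$ on $B(0,3)$. Then $\|Pe_0\|\asymp d^m$ and $\|e-e_0\|\lesssim\theta^n$. So at least one of the two choices of $v$ gives
$$\|Pe\|\gtrsim\theta^n+d^m.$$

Let $c\in\Pi X$ be arbitrary and put $b=e-c$, so that $Pb=Pe$. By (3.1) and Lemma 3.1(b),
$$\|\rho\|_F^2=\langle AT\rho,\rho\rangle\le\tfrac{n-1}n\|T^{1/2}\rho\|^2.$$
For small $\theta$, (2.5) and (3.5) therefore give
$$\|\nabla(u-v-\mathcal Wc)\|^2_{\Omega_N}\ge\Big(\frac1{1+\theta^n}-\frac{n-1}n\Big)\|T^{1/2}\rho\|^2\gtrsim\|T^{1/2}b\|^2\ge\theta^{2m+n}\|Pe\|^2.$$
This proves (b).

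**(c)** Return to the first choice of $v$, and take off-centre balls
$$F_j=\overline B(y_j,\varepsilon/2),\qquad y_j=x_j+\sigma_j\varepsilon\xi/4.$$
As in Section 5, we may compute in a ball concentric with $F_j$. For every harmonic polynomial $h$ this gives
$$\langle T_j\xi,\nabla h\rangle=\tfrac n{n-1}|F_j|\,\partial_\xi h(y_j).$$
Hence $\Pi_1Te_0=a_2\theta^ne_0$ with $a_2=2^{-n}n/(n-1)$. Also, by (6.1),
$$-\langle Te_0,PSe_0\rangle=-\frac n{n-1}\sum_j|F_j|\frac{(\sigma_j\varepsilon/4)^m}{m!}\,\partial_\xi^{m+1}h_j(x_j)\gtrsim\theta^{m+n}.\tag{6.2}$$

Let $c$ solve (2.2), and put $b=e-c$. Using $e_0=(I-ST)e$, (3.5), (3.6) and $\Pi^\perp e_0=0$, we find
$$\xi\cdot\!\int Tb=\langle Tb,e_0\rangle=\langle\rho,Te\rangle=\langle S\Pi Tc,\Pi^\perp Te\rangle+\langle\Pi^\perp Tc,STe\rangle.$$
Both $g=c$ and $g=e$ satisfy $g=e_0+O(\theta^n)$. By (3.3), $\|PTe_0\|\lesssim\theta^{m+n}$ and
$$Tg=a_2\theta^ne_0+O(\theta^{n+1}),\qquad\Pi^\perp Tg=PTe_0+O(\theta^{m+n+1}).$$
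Therefore
$$\xi\cdot\!\int Tb=2a_2\theta^n\langle Te_0,PSe_0\rangle+O(\theta^{m+2n+1}).$$
By (6.2), the modulus of this quantity is $\gtrsim\theta^{m+2n}$ for small $\theta$.

For $|x|\ge3$ we have $u-u_m=U_0Tb$. Its spherical-harmonic component of degree one on $|x|=3$ is a fixed nonzero multiple of $x\cdot\int Tb$. Hence $\sup_{|x|=3}|u-u_m|\gtrsim\theta^{m+2n}$. ∎
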